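\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rems}[theo]{Remarks}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\surf}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}ie}

\begin{document}

\title[Duality Lie algebras of dimension two]{The Poincar\'e duality Lie algebras of dimension two}
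\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the Lie algebras satisfying Poincar\'e duality in dimension two over an algebraically closed field of characteristic zero. Each has $2g$ generators and a single relation, which is either $\sum_i[x_i,y_i]=0$ or $\sum_i[x_i,y_i]=x_1$. No grading and no residual nilpotence is assumed. This is the Lie counterpart of the theorem of Eckmann, M\"uller and Linnell on surface groups. It also determines the enveloping algebras that are twisted Calabi--Yau of dimension two.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Lie algebras are often given by a concrete model, and the task is then to find the presentation hidden in it. The Lie algebra of rooted trees is a well known case. Foissy showed that it is free \cite{F02}. Chapoton proved this for the Lie algebra of any free pre-Lie algebra by a homological argument \cite{Ch10}, and Bergeron and Livernet exhibited free generators by comparing leading terms \cite{BL10}. Dotsenko later identified the species of generators with a free operad \cite{D23}.

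All these proofs use a grading. For a positively graded Lie algebra, the first two homology groups give the generators and the relations. After the free algebras, the simplest case is that of one relation with a nondegenerate cup product, and it leads to the Lie algebra of a closed surface. Without a grading, homology with trivial coefficients no longer provides a presentation. One has to ask instead what can be recovered from cohomology with arbitrary coefficients.

For groups there are two classical answers. Groups of cohomological dimension one are free \cite{St68,Sw69}, and Poincar\'e duality groups of dimension two are surface groups \cite{EM80,EL83}. The second statement has analogues for pro-$p$ groups \cite{La67}, and for graded or complete Calabi--Yau algebras \cite{Bo08,VdB15}. We know of no earlier analogue for ungraded Lie algebras.

The aim of this paper is to prove one. Let $L$ be a Poincar\'e duality Lie algebra of dimension two over an algebraically closed field of characteristic zero. We show in Theorem~\ref{T:main} that
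$$L\cong\Big\langle x_1,y_1,\ldots,x_g,y_g\ \Big|\ \sum_{i=1}^g[x_i,y_i]=\kappa x_1\Big\rangle$$
for a unique $g\geq1$ and a unique $\kappa\in\{0,1\}$. In fact we assume only that the trivial module has a resolution of length two by finitely generated projective modules, and that $H^2(L,U(L))$ is finite dimensional. Then $L$ is on this list unless it is free. The case $H^2(L,U(L))=0$ is the finitely generated case of a question of Bourbaki (see \cite{Z19}). We need it as a step, for the proper subalgebras of $L$, and we prove it along the way since we know of no published proof.

The outline follows the one for groups. Proper subalgebras have smaller dimension, as in \cite{Str77}. A character of $L$ gives a splitting, as in \cite{BS78}. The splitting is then simplified, in the spirit of \cite{T15}. The last step needs other tools for Lie algebras. In Section~\ref{S:weights} we choose free generators by maximizing their weights, and in Section~\ref{S:modules} a coalgebra plays the role of the tree in \cite{DD89}. This lets us compute the cohomology of the simplified splitting in Section~\ref{S:cohom} and conclude in Section~\ref{S:main}. Sections~\ref{S:prelim} and~\ref{S:affine} contain the definitions and the preliminary lemmas.

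\section{Enveloping algebras and derivations}\label{S:prelim}

The field $k$ is algebraically closed of characteristic zero. For a Lie algebra $L$ we write $U(L)$ for its enveloping algebra, $\eps$ for the counit and $I(L)=\ker\eps$. The adjoint action of $p\in U(L)$ on $a\in L$ is written $p\cdot a$. Modules are left modules unless we say otherwise. Tensor products carry the diagonal action, so that $V\otimes F$ is free whenever $F$ is free. A module is \emph{bound} if it has no nonzero map to a free module.

A \emph{derivation} $c\colon L\to V$ satisfies $c([a,b])=ac(b)-bc(a)$. It is the same as a $U(L)$-linear map $I(L)\to V$. It is \emph{inner} if $c(a)=av$ for some $v\in V$. We write $*$ for the free product and $\fr Y$ for the free Lie algebra on $Y$, and we call $Y$ a \emph{basis} of $\fr Y$. The Fox derivatives of $f\in\fr Y$ are defined by $c(f)=\sum_y(\partial f/\partial y)\,c(y)$.

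We use the following standard facts \cite{Co06,R93,Sw69b}.
\begin{itemize}
\item If $B$ is a subalgebra of $L$, then $U(L)$ is free over $U(B)$ on both sides. The coalgebra $U(L)/U(L)I(B)$ is isomorphic to $\Sym(L/B)$, the cofree connected cocommutative coalgebra on $L/B$. In particular $L\cap U(L)I(B)=B$.
\item We have $\cd L\leq1$ if and only if $I(L)$ is projective, and if and only if $U(L)$ is hereditary. This property passes to subalgebras.
\item Subalgebras of free Lie algebras are free. Over a free associative algebra, submodules of free modules are free, of well defined rank.
\end{itemize}

\begin{defi}
A Lie algebra $L$ is \emph{small} if the trivial module has a resolution $0\to P_2\to P_1\to P_0\to k\to0$ by finitely generated projective modules, and $H^2(L,U(L))$ is finite dimensional. It is a \emph{Poincar\'e duality algebra of dimension two} if moreover $H^i(L,U(L))$ has dimension $0,0,1$ for $i=0,1,2$.
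\end{defi}

\begin{exa}
Free Lie algebras of finite rank are small. For $g\geq1$ and $\kappa\in\{0,1\}$, the \emph{surface Lie algebra} $\surf_{g,\kappa}$ is the quotient of $\fr{x_1,y_1,\ldots,x_g,y_g}$ by the relation $\sum_i[x_i,y_i]=\kappa x_1$. Its abelianization has dimension $2g-\kappa$, so these algebras are pairwise non-isomorphic. For $g=1$ we get the two Lie algebras of dimension two. We check in Example~\ref{e:surf} that all of them satisfy Poincar\'e duality.
\end{exa}

The first lemma is the Lie form of Strebel's theorem \cite{Str77}.

\begin{lemm}\label{L:strebel}
If $K$ is a proper subalgebra of a small Lie algebra $L$, then $\cd K\leq1$.
\end{lemm}

\begin{proof}
Put $U=U(L)$ and $H=H^2(L,U)$. For a $K$-module $V$, Shapiro's lemma gives $H^2(K,V)=H\otimes_U\Hom_{U(K)}(U,V)$. Choose $x\in L\setminus K$ and a nonzero polynomial $p$ with $Hp(x)=0$. By the PBW theorem, right multiplication by $p(x)$ on $U$ is a split injection of left $U(K)$-modules. Hence $p(x)$ acts surjectively on $\Hom_{U(K)}(U,V)$, and the tensor product vanishes.
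\end{proof}

The second adapts an argument of Quillen \cite{Q73} to a ring that need not be noetherian.

\begin{lemm}\label{L:K0}
For any $L$, a finitely generated projective $U(L)$-module $P$ is stably free. If $P\neq0$, then $k\otimes_{U(L)}P\neq0$.
\end{lemm}

\begin{proof}
Put $U=U(L)$ and $S=\Sym(L)$. Write $P=U^ne$, where $e$ is an idempotent matrix with entries of PBW degree at most $d$. Give $P$ the filtration induced from $U^n$. Let $\Lambda$ be the quotient of the Rees algebra $\bigoplus U_mt^m$ by $t^{d+1}$. If $v\in U^n$ has degree $m$ and $v(1-e)$ has smaller degree, then $ve\in P$ has the same symbol as $v$. Hence $\gr P$ is the image in $S^n$ of the kernel of $t^d(1-e)$ acting on $\Lambda^n$.

The ring $\Lambda$ has a finite filtration by copies of the coherent ring $S=\Lambda/t\Lambda$, so it is coherent. Therefore $\gr P$ is a finitely generated submodule of $S^n$. It is defined over a polynomial ring in finitely many variables, so it has a finite graded free resolution. This lifts to a finite free resolution of $P$. Thus $P$ is stably free, and $\dim k\otimes_UP$ is the rank of the torsion-free module $\gr P$.
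\end{proof}

We will apply the next lemma to both left and right modules.

\begin{lemm}\label{L:dep}
Let $R$ be a hereditary algebra graded by a discrete submonoid of $\mathbb R_{\geq0}$, with $R_0$ a free associative algebra. Let $v_1,\ldots,v_n$ be linearly dependent homogeneous elements of a graded projective module, zero being allowed in any degree. Then for some $d$, after the $v_j$ of degree $d$ are transformed by an invertible matrix over $R_0$, one of them is a linear combination of the $v_j$ of degree less than $d$.
\end{lemm}

\begin{proof}
The $v_j$ span a projective module, so their relations form a nonzero graded direct summand of a graded free module. Modulo $R_{>0}$ this is a nonzero graded direct summand of a free $R_0$-module. It contains a homogeneous vector that is part of a basis in its degree. Lift this vector to a relation.
\end{proof}

A \emph{module coalgebra} is a cocommutative coalgebra $X$ with an action of $U(L)$ for which the coproduct and the counit are linear. A \emph{Hopf module} is a module $W$ with a $U(L)$-linear coaction $W\to W\otimes X$. The following is a case of the fundamental theorem on Hopf modules.

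\begin{lemm}\label{L:orbit}
Let $\gamma\in X$ be group-like, with stabilizer $B=\{a\in L:a\gamma=0\}$, and put $U=U(L)$. Then $U\gamma\cong U/UI(B)$. Every Hopf module $W$ over $U\gamma$ equals $U\otimes_{U(B)}W^\gamma$, where $W^\gamma$ consists of the $w$ with coaction $w\otimes\gamma$.
\end{lemm}

\begin{proof}
The coalgebra map $U/UI(B)\to U\gamma$ is injective on the primitive elements $L/B$, so it is injective. The comodule $U\otimes_{U(B)}W^\gamma\cong U\gamma\otimes W^\gamma$ is cofree, hence injective. Its map to $W$ is bijective on socles, so it is an isomorphism.
\end{proof}

\section{The affine extensions $E(A,u,f)$}\label{S:affine}

Let $A$ be a Lie algebra and $R=U(A)$. For a matrix over $R$, independence of rows refers to left coefficients and independence of columns to right coefficients. Row and column operations are multiplications by invertible matrices.

\begin{defi}
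Let $u$ be a $\rho\times s$ matrix over $R$ with independent rows, and let $f\in A^\rho$. The \emph{affine extension} of $A$ with these data is
$$E(A,u,f)=\big(A*\fr{z_1,\ldots,z_s}\big)\big/\big(u\cdot z-f\big).$$
Its \emph{module} is $M=R^{1\times s}/R^{1\times\rho}u$.
\end{defi}

Column operations change the generators $z_j$, and row operations applied to $u$ and $f$ change the relations. Neither changes $E$. The module $M$ is bound exactly when the columns of $u$ are independent.

\begin{exa}\label{e:aff}
Take $A=\fr{x_1,x_2,y_2,\ldots,x_g,y_g}$, $z=y_1$, $u=(x_1)$ and $f=\kappa x_1-\sum_{i\geq2}[x_i,y_i]$. Then $E(A,u,f)=\surf_{g,\kappa}$.
\end{exa}

\begin{lemm}\label{L:pbw}
Let $F_n\subset U(E)$ be spanned by the products of elements of $A$ and at most $n$ factors $z_j$. The associated graded algebra $\bigoplus G_n$ is the enveloping algebra of $A\ltimes\Lie(M)$, where $\Lie(M)$ is the free Lie algebra on the vector space $M$. Thus $G_0=R$ and $G_n=M\otimes G_{n-1}$. In particular $A\subset E$.
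\end{lemm}

\begin{proof}
Let $\widetilde M$ be the quotient of the $A$-module $A\oplus\bigoplus_jRz_j$ by the rows of $uz-f$. It is an extension of $M$ by $A$. Put $V_{-1}=0$ and $V_0=R$. Suppose we have an $A$-module $V_n\supset V_{n-1}$ and an $A$-linear map $\widetilde M\otimes V_{n-1}\to V_n$ extending the action of $A$. Define $V_{n+1}$ as the pushout of
$$V_n\longleftarrow A\otimes V_n+\widetilde M\otimes V_{n-1}\ \subset\ \widetilde M\otimes V_n .$$
Then $V_n\subset V_{n+1}$, with quotient $M\otimes(V_n/V_{n-1})$. The union of the $V_n$ is an $E$-module, and $F_n$ maps onto $V_n$. Hence the natural surjection $M^{\otimes n}\otimes R\to G_n$ is injective.
\end{proof}

Suppose that $A$ is free of finite rank, and put $U=U(E)$. The rows of $u$ stay independent over $U$, so the presentation of $E$ gives a finite free resolution of $k$ of length two. Therefore $H^*(E,U)$ is the cohomology of
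\begin{equation}\label{eq:complex}
U\longrightarrow\Der\big(A*\fr z,U\big)\stackrel{\Phi}{\longrightarrow}U^\rho,\qquad\Phi(d)=d(u\cdot z-f).
\end{equation}

The next lemma corresponds to the splitting of Bieri and Strebel \cite{BS78}. Note that $L$ is not assumed to be finitely presented.

\begin{lemm}\label{L:split}
Suppose that $I(L)$ is finitely presented, and that $L$ has an ideal $N$ of codimension one whose finitely generated subalgebras are free. Then $L$ is an affine extension of a free Lie algebra of finite rank.
\end{lemm}

\begin{proof}
Choose $t\in L\setminus N$. Then $L$ is generated by $t$ and a finitely generated subalgebra $A_0\subset N$. Let $A_{m+1}$ be generated by $A_m$ and $[A_m,t]$. These subalgebras are finitely generated, hence free, and their union is $N$. Let $E_m$ be the affine extension of $A_{m+1}$ with one generator $z$ and the relations $[a,z]=[a,t]$, where $a$ runs over a basis of $A_m$. The maps $E_m\to E_{m+1}$ are onto and their direct limit is $L$.

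If $K_m$ is the kernel of $E_m\to L$, we have an exact sequence
$$0\to K_m/[K_m,K_m]\to U(L)\otimes_{U(E_m)}I(E_m)\to I(L)\to0 .$$
The middle terms are finitely generated, their transition maps are onto, and their limit $I(L)$ is finitely presented. So $K_m=[K_m,K_m]$ for large $m$. On the other hand $K_m\cap A_{m+1}=0$. By Lemma~\ref{L:pbw}, the leading terms of $K_m$ form a graded subalgebra of $\Lie(M)$. It is free on homogeneous elements, and their lifts freely generate $K_m$. Hence $K_m=0$.
\end{proof}

\section{Weights on free generators}\label{S:weights}

In this section $A=B*\fr Y$ is free of finite rank and $R=U(A)$. We call such a set $Y$ a \emph{basis over $B$}, and its elements \emph{variables}. Positive real weights $w(y)$ grade $A$ and $R$, with $B$ in degree zero.

Fix a small $\eta>0$. The weights are \emph{admissible} for a tuple $f\in A^\rho$ if $\eta\leq w(y)\leq2$ for all $y$ and $f$ has degree at most $1$. We then write $\bar f$ for the component of $f$ of degree exactly $1$. The admissible weights form a polytope, cut out of a cube by inequalities $\sum n_yw(y)\leq1$ with $n_y\in\mathbb N$ and $\sum n_y\leq1/\eta$. There are only finitely many such polytopes. So for any family of pairs $(Y,f)$ and $\eta$ small enough, the sum $\sum w(y)$ attains a maximum. At every maximum,
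\begin{equation}\label{eq:max}
\text{each variable of weight less than $2$ occurs in $\bar f$,}
\end{equation}
since otherwise its weight could be raised.

To contradict \eqref{eq:max} we remove a variable from $\bar f$ with an exponential, as in the Dixmier map of a locally nilpotent derivation.

\begin{lemm}\label{L:exp}
Let $u$ be a $\rho\times s$ matrix over $U(B)$, with $s=0$ allowed, and let $h\in A^\rho$. Let $c\colon A\to R$ be a homogeneous derivation with $c(B)=0$ and $c(h)\in uR^s$. Suppose that $c(y)=1$ for some $y\in Y$, and that $c$ kills the other variables of weight at most $w(y)$. Then there is a homogeneous basis over $B$, containing $y$ and the variables killed by $c$, in which $h$ is congruent modulo $u\cdot A^s$ to a tuple not involving $y$.
\end{lemm}

\begin{proof}
Let $D$ be the derivation of the Lie algebra $A*\fr x$ given by $D(a)=c(a)\cdot x$ and $D(x)=0$. It lowers the degree in $Y$ by $w(y)$, so it is locally nilpotent. Let $\pi\colon A\to A$ be $\exp(D)$ followed by the substitution $x\mapsto-y$. This is a graded endomorphism that fixes $B$ and kills $y$. For $y'\neq y$, the difference $\pi(y')-y'$ involves only $B$ and variables lighter than $y'$. So $y$ and the $\pi(y')$ form a basis over $B$. Finally $D$ commutes with the action of $U(B)$ and $D(h)\in u\cdot(A*\fr x)^s$. Hence $\pi(h)-h\in u\cdot A^s$.
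\end{proof}

Suppose that the columns $\partial h/\partial y$ are homogeneous and dependent in a graded projective submodule of the right module $R^\rho/uR^s$. Then Lemma~\ref{L:dep} provides a derivation $c$ as in Lemma~\ref{L:exp}, after a $U(B)$-linear change of the variables of one weight. Taking $B=0$ and $s=0$ we obtain:
\begin{equation}\label{eq:gradedrank}
\begin{gathered}
\text{homogeneous elements killed by a nonzero derivation $A\to R$}\\
\text{lie in a proper graded free factor.}
\end{gathered}
\end{equation}

\begin{prop}\label{P:affine}
Let $u$ be a $\rho\times s$ matrix over $U(B)$ and let $f\in A^\rho$. Suppose that a nonzero derivation $c\colon A\to R$ satisfies $c(B)=0$ and $c(f)\in uR^s+U(B)^\rho$. Then $A=A'*\fr y$ with $A'=B*\fr{Y'}$, and
$$f=u\cdot a+p\cdot y+f',\qquad a\in A^s,\quad p\in U(B)^\rho,\quad f'\in(A')^\rho.$$
In particular, if $u$ has independent rows, then $E(A,u,f)\cong E\big(A',(u,-p),f'\big)$.
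\end{prop}

\begin{proof}
Maximize the weights over all bases over $B$ and all representatives of $f$ modulo $u\cdot A^s$. The hypothesis does not depend on the representative. If some variable $y$ has weight at least $1$, it occurs only in terms $p\cdot y$ with $p$ over $U(B)$, and we are done.

Otherwise the leading term $\bar c$ of $c$ has degree greater than $-1$, so $\bar c(\bar f)$ has positive degree and lies in $uR^s$. The columns $\partial\bar f/\partial y$ have entries in $R_{>0}=U(B)\otimes kY\otimes R$. They are therefore dependent in
$$R_{>0}^\rho/uR_{>0}^s=\big(U(B)^\rho/uU(B)^s\big)\otimes kY\otimes R,$$
which is a free right $R$-module. Lemma~\ref{L:exp} now contradicts \eqref{eq:max}. For the last assertion, replace $z$ by $z-a$.
\end{proof}

A subalgebra $K\subset L$ is \emph{closed} if $I(L)/U(L)I(K)$ is projective. When $L$ is free, a closed subalgebra is also closed in every intermediate subalgebra. The first part of the next result goes back to Mikhalev and Zolotykh \cite{MZ94} and to Umirbaev.

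\begin{prop}\label{P:closed}
\emph{(i)} A closed subalgebra of $A$ is a free factor.

\emph{(ii)} If $u$ has entries in $U(B)$ and $B$ is closed in $E=E(A,u,f)$, then $E$ is free.
\end{prop}

\begin{proof}
(i) Let $K\neq A$ be closed. Then $RI(K)$ is a direct summand of $I(A)$. So $K$ is generated by a finite tuple $f$, and some nonzero derivation kills $f$. Maximize the weights for $f$ over all bases of $A$. The leading term of the derivation kills $\bar f$. By \eqref{eq:gradedrank} we may assume that some variable does not occur in $\bar f$. By \eqref{eq:max} it has weight $2$, so it does not occur in $f$. Thus $K$ lies in a proper free factor, and we conclude by induction on the rank.

(ii) We have $I(E)/U(E)I(B)=U(E)\otimes_RC$, where $C$ is the $R$-module with generators $Y$ and $z_1,\ldots,z_s$ and relations $uz=\sum_y(\partial f/\partial y)\,y$. The module $C$ embeds in $U(E)\otimes_RC$, so it is free. If $Y$ is empty, operations bring $u$ to the form $(1,0)$, and $E$ is free. Otherwise each $y\in Y$ is nonzero in $C$, because the rows of $u$ are independent. A linear form on $C$ that does not kill $y$ gives a nonzero derivation $c$ with $c(B)=0$ and $c(f)\in uR^s$. Apply Proposition~\ref{P:affine} and induct on $|Y|$.
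\end{proof}

\begin{prop}\label{P:product}
Let $A_1,\ldots,A_m$ be subalgebras of $A$ such that the kernel $C$ of the map $\bigoplus_iR/RI(A_i)\to k$, $1\mapsto1$, is free. Then $A=A_1*\cdots*A_m*\fr T$ for some set $T$.
\end{prop}

\begin{proof}
Each $A_i$ is closed, which settles the case $m=1$. By induction $A$ has a basis containing disjoint bases $X_2,\ldots,X_m$ of $A_2,\ldots,A_m$, which we call blocks. Let $f$ be a basis of $A_1$. Maximize the weights for $f$ over all bases of $A$ containing the blocks. Let $S$ be the set of $j$ such that some element of $X_j$ occurs in $f$. If $S$ is empty, then $A_1$ is closed in the subalgebra generated by the variables outside the blocks, and we are done.

Suppose that $S$ is not empty. Let $Y_1$ consist of the variables outside the blocks that occur in $f$. Let $A_0$ be generated by $Y_1$ and the $X_j$ with $j\in S$. Write $\gamma_j$ for the generator of $R/RI(A_j)$. Choose $i\in S$ and a linear form $\lambda\colon C\to R$ with $\lambda(\gamma_1-\gamma_i)\neq0$. The derivation $c(a)=\lambda(a\gamma_1)$ kills $f$. On $X_j$ it is given by $c(x)=xq_j$, where $q_j=\lambda(\gamma_1-\gamma_j)$. By taking a coordinate of $R$ over $U(A_0)$, we may assume that $c|_{A_0}$ and the $q_j$ take values in $U(A_0)$, still with $q_i\neq0$. Passing to leading terms, we see that the columns
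$$\partial\bar f/\partial y\quad(y\in Y_1),\qquad\sum_{x\in X_j}(\partial\bar f/\partial x)\,x\quad(j\in S)$$
are dependent. Their degrees are $1-w(y)$ and $1$.

By Lemma~\ref{L:dep}, a homogeneous derivation $c'$ of $A_0$ of one of two kinds kills $\bar f$. In the first case $c'$ kills the blocks and, after a linear change in $Y_1$, satisfies the hypothesis of Lemma~\ref{L:exp} for some $y\in Y_1$. This contradicts \eqref{eq:max}.

In the second case $c'$ has degree zero, and $c'(x)=q'_jx$ on $X_j$ with scalars $q'_j$ not all zero. Let $H$ be a graded free factor of $A_0$ of least rank containing $\bar f$ and the blocks with $q'_j=0$. By \eqref{eq:gradedrank}, $c'$ vanishes on $H$. Now $c'$ induces an endomorphism of $I(A_0)/I(A_0)^2=A_0/[A_0,A_0]$. It kills $H/[H,H]$, and the remaining blocks are eigenvectors for nonzero eigenvalues. So $A_0$ has a homogeneous basis containing all its blocks together with a basis of $H$. In this basis $\bar f$ does not involve the blocks with $q'_j\neq0$. Each of these contains a variable of weight at most $1$, and again we contradict \eqref{eq:max}.
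\end{proof}

The last result of this section recognizes the surface relation.

\begin{prop}\label{P:word}
Let $r\in A$. Suppose that the Fox derivatives of $r$, with respect to a basis of $A$, generate the kernel $J$ of a character $R\to k$ as a right ideal. Then $r=\sum_i[x_i,y_i]-\kappa x_1$ in some basis $x_1,y_1,\ldots,x_g,y_g$ of $A$, with $\kappa\in\{0,1\}$.
\end{prop}

\begin{proof}
The right ideal generated by the Fox derivatives does not depend on the basis. Since $J$ is free of the same rank as $A$, they form a basis of $J$, and none of them is a scalar. Maximize the weights for $r$ over all bases $Y$ of $A$. All weights are then less than $1$. By \eqref{eq:max} and \eqref{eq:gradedrank}, the $\partial\bar r/\partial y$ are independent. So they generate $\gr J=I(A)$, and their linear parts span $kY$. This means that the quadratic part $q$ of $\bar r$ is nondegenerate. After a graded linear change, $q=\sum_i[x_i,y_i]$ with $w(x_i)+w(y_i)=1$.

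Write $r=q+\ell+h$ with $\ell$ linear. Here $h$ is a sum of components of weight $d\leq1$ and length $m\geq2$, with $(d,m)\neq(1,2)$. Take the component with $d$ largest and then $m$ smallest. Write it as $\sum_i([x_i,t_i]+[s_i,y_i])$ with $s_i$ and $t_i$ homogeneous in weight and length. Then $s_i$ involves only variables lighter than $x_i$, and $t_i$ only variables lighter than $y_i$. So $x_i\mapsto x_i-s_i$, $y_i\mapsto y_i-t_i$ is an automorphism.

Each replacement of a variable by $s_i$ or $t_i$ lowers the weight by $1-d$ and raises the length by $m-2$. Single replacements in $q$ cancel the chosen component. All other new terms have weight less than $d$, or weight $d$ and length greater than $m$. Only finitely many pairs $(d,m)$ are possible, so by repeating this we reach $r=q+\ell$. Finally the symplectic group of $q$ is transitive on nonzero vectors, so we may take $\ell=0$ or $\ell=-x_1$.
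\end{proof}

\section{Modules over a free Lie algebra}\label{S:modules}

Let $A$ be free of finite rank, $R=U(A)$ and $M=R^{1\times s}/R^{1\times\rho}u$. Write $\bar z$ for the column of generators of $M$. A derivation $c\colon A\to V$ defines a module $V_c=kv\oplus V$ with $av=c(a)$. Put
$$\theta(c)=-u(\bar z\otimes v)\in(M\otimes V)^\rho .$$

\begin{defi}
The derivation $c$ is \emph{compatible} with $M$ if the map $M\otimes V_c\to M$ has an $R$-linear section. Equivalently, $\theta(c)\in u(M\otimes V)^s$.
\end{defi}

Inner derivations are compatible. For $V=R$ the condition has a symmetric form. Let $D$ be the derivation of $U(A*\fr x)$ with $D(a)=c(a)\cdot x$ and $D(x)=0$. The map $m\otimes p\mapsto(p\cdot x)\otimes m$ identifies $M\otimes R$ with $RxR\otimes_RM$, and $\theta(c)$ with $-D(u)\bar z$. So $c$ is compatible with $M$ if and only if
\begin{equation}\label{eq:sym}
D(u)\in u\Mat_s(RxR)+\Mat_\rho(RxR)\,u .
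\end{equation}
The antipode $\sigma$ commutes with $D$ and reverses products. Hence the matrices $u$ and $\sigma(u)^t$ define modules with the same compatible derivations $A\to R$.

A matrix with independent rows is \emph{reducible} if operations bring it to the form $\left(\begin{smallmatrix}u'&0\\ *&u''\end{smallmatrix}\right)$, where $u'$ and $u''$ each have at least one row and have independent rows. Otherwise it is \emph{irreducible}.

\begin{exa}
For $A=\fr{b,y}$ the matrix $u=\left(\begin{smallmatrix}b&0\\ y&b\end{smallmatrix}\right)$ is reducible. The derivation with $c(b)=0$ and $c(y)=b$ is not inner. It is compatible, because $D(u)=uN-Nu$ for $N=\left(\begin{smallmatrix}0&0\\ x&0\end{smallmatrix}\right)$.
\end{exa}

\begin{theo}\label{T:module}
Let $u$ be an irreducible, non-invertible matrix over $R$ with independent rows and independent columns. After row and column operations, $u$ has entries in $U(B)$ for a free factor $B$ of $A$ with the following property: every derivation $B\to U(B)$ compatible with the $U(B)$-module defined by $u$ is inner.
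\end{theo}

The proof uses two lemmas. The first collects all compatible derivations in one coalgebra.

\begin{lemm}\label{L:coalg}
Let $W$ be a finitely presented bound $R$-module. There is a module coalgebra $X$, whose counit has a free kernel $C$ of finite rank, such that $W$ is a Hopf module over $X$. It has a group-like element $v$ such that every derivation $A\to R$ compatible with $W$ has the form $a\mapsto\lambda(av)$ with $\lambda\in\Hom_R(C,R)$.
\end{lemm}

\begin{proof}
Let $Z$ be the right $R$-module of compatible derivations $A\to R$. It is free, being a submodule of $\Der(A,R)$. We first show that its rank is finite. For $c\in Z$ write the section as $w\mapsto w\otimes v-T(w)$. Thus $T\colon W\to W\otimes R$ satisfies
$$T(aw)=aT(w)-w\otimes c(a),$$
and $T$ is unique because $W$ is bound.

By a theorem of Lewin \cite{Le69}, a finitely presented module over $R$ has a free submodule $F$ of finite codimension. So $\End_R(W)$ embeds in $\Hom_R(W,W/F)$ and is finite dimensional. When the character $\eps c$ of $A$ vanishes, $(1\otimes\eps)T$ lies in $\End_R(W)$. Hence the conditions $\eps c=0$ and $(1\otimes\eps)T=0$ define a subspace of finite codimension in $Z$. Under these conditions $c$ takes values in $I(A)$ and $T$ in $W\otimes I(A)$. For a basis $a_j$ of $A$ we have $I(A)=\bigoplus Ra_j$. Taking components, we get $c=\sum c^{(j)}a_j$ with $c^{(j)}\in Z$. So $Z/ZI(A)$ is finite dimensional, and $Z$ has a finite basis $c_1,\ldots,c_n$.

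Put $C=R^n$ and $X=kv\oplus C$, with $av=(c_1(a),\ldots,c_n(a))$. Consider the modules $V$ equipped with a map onto $k$ with free kernel and with a lift of $1$, such that $W\otimes V\to W$ splits. By construction $(X,v)$ is initial among them. The splittings are unique because $W$ is bound. Let $\delta\colon W\to W\otimes X$ be the splitting for $X$.

The pair $(X\otimes X,v\otimes v)$ is also of this kind, with splitting $(\delta\otimes1)\delta$, and so is the tensor cube. We get a unique $\Delta\colon X\to X\otimes X$ over $k$ with $\Delta v=v\otimes v$. Uniqueness of maps out of $X$ shows that $\Delta$ is counital, coassociative and cocommutative. Uniqueness of splittings shows that $\delta$ is a coaction.
\end{proof}

The second lemma enlarges $A$ until the coalgebra becomes a sum of orbits.

\begin{lemm}\label{L:enlarge}
Let $X$ be a module coalgebra over $R$ whose counit has a free kernel $C$ of finite rank. It has finitely many group-like elements $\gamma_1,\ldots,\gamma_m$; let $A_1,\ldots,A_m$ be their stabilizers. Then $A$ lies in a free Lie algebra $A'$ of finite rank, and $X$ in a module coalgebra $X'$ over $R'=U(A')$, such that the counit of $X'$ has a free kernel and
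$$X'=\bigoplus_iR'\gamma_i=\bigoplus_iR'/R'I(A_i).$$
\end{lemm}

\begin{proof}
Since $k$ is algebraically closed, $X$ is the direct sum of its connected components $X_\gamma$. They are submodules, because derivations of $X^*$ kill idempotents. They are finite in number because $X$ is finitely generated. Fix a finite dimensional subcoalgebra $Q$ that generates $X$ as a module. We induct on the codimension of $Q\cap\sum R\gamma_i$ in $Q$. If it is zero, we are done by Lemma~\ref{L:orbit}.

Otherwise, for some $\gamma$ there is $\xi\in Q\cap X_\gamma$ outside $R\gamma$. Take $\xi$ of least coradical degree. The coalgebra $R\gamma$ is cofree, so there is a coalgebra retraction $\pi\colon X_\gamma\to R\gamma$. The element $\nu=\xi-\pi(\xi)$ is then primitive at $\gamma$.

Let $B$ be the stabilizer of $\gamma$. It is closed, since $I(A)/RI(B)\subset C$, so it is a free factor. The class of $\nu$ in $X/R\gamma$ generates a Hopf module over $R\gamma$ in which it is coinvariant. By Lemma~\ref{L:orbit} its annihilator is $RJ$, where $J$ is its annihilator in $U(B)$. As $X/R\gamma$ is finitely presented and $R$ is hereditary, $J$ has a finite basis. Write this basis as a column $u$. The entries of $u\nu$ are primitive and lie in $R\gamma$, so $u\nu=f\gamma$ for a tuple $f$ in $A$.

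Put $A''=E(A,u,f)$, with one generator $z$, and $R''=U(A'')$. The derivation $a\mapsto a\gamma$ extends to $A''\to R''\otimes_RC$ by $z\mapsto\nu$. This makes $X''=k\gamma\oplus(R''\otimes_RC)$ an $R''$-module containing $X$. It is the quotient of the module coalgebra $R''\otimes_RX$ by the submodule generated by $z\otimes\gamma-1\otimes\nu$. That element is primitive at $\gamma$, so $X''$ is a module coalgebra. The components other than $X_\gamma$ are simply induced to $R''$, so the other stabilizers do not change.

Let $C_1$ be the quotient of $I(A)/RI(B)\oplus Rz$ by the rows of $uz-f$. By the choice of $u$, the natural map $C_1\to C$ is injective, so $C_1$ is free. Since $I(A'')/R''I(B)=R''\otimes_RC_1$, the algebra $B$ is closed in $A''$ and is still the stabilizer of $\gamma$. By Proposition~\ref{P:closed}, $A''$ is free. Finally $\xi\in R''\gamma$, so the codimension has dropped.
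\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:module}]
Let $W$ be the module defined by $\sigma(u)^t$, with generators $m_1,\ldots,m_\rho$. It is nonzero and bound. We claim that
\begin{equation}\label{eq:indep}
\begin{gathered}
\text{after any invertible transformation of $m_1,\ldots,m_\rho$,}\\
\text{every proper subset of them is independent.}
\end{gathered}
\end{equation}
If not, there is a column $\lambda\in R^s$ such that $u\lambda$ is nonzero and has left dependent entries. View $\lambda$ as a linear form on $R^{1\times s}$. Its kernel is a direct summand, which meets the row space of $u$ in a nonzero proper direct summand. Adapted bases then show that $u$ is reducible.

Take $X$ from Lemma~\ref{L:coalg}, and $A'$ and $X'$ from Lemma~\ref{L:enlarge}. By Proposition~\ref{P:product} we have $A'=K*\fr T$, where $K=A_1*\cdots*A_m\subset A$. The module $W'=R'\otimes_RW$ contains $W$ and is a Hopf module over $X'$. By Lemma~\ref{L:orbit} there are $U(A_i)$-modules $V_i$ with
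$$W'=R'\otimes_{U(K)}V,\qquad V=\bigoplus_iU(K)\otimes_{U(A_i)}V_i .$$
Grade $R'$ and $W'$ by the degree in $T$, and give $R$ the induced filtration. Then $\gr R\subset R'$ is the enveloping algebra of the graded subalgebra $\gr A\subset A'$. So it is hereditary, with degree zero part $U(K)$, and $R'/\gr R$ is a free $\gr R$-module.

We now move the generators into $V$ one at a time. Suppose that $m_1,\ldots,m_l\in V$ with $0\leq l<\rho$. By \eqref{eq:indep} they are a basis of an $R$-module $N$ and of a $U(K)$-module $N_0$, and $\gr N=\gr R\otimes_{U(K)}N_0$. Let $\Gamma$ be the part of $\gr(W'/N)$ of positive degree. There is an exact sequence
$$0\to(R'/\gr R)\otimes_{U(K)}N_0\to\Gamma\to R'_{>0}\otimes_{U(K)}(V/N_0)\to0 .$$
The left term is free over $\gr R$. So is the right term, because $R'_{>0}=R'\otimes kT\otimes U(K)$. Hence $\Gamma$ is projective.

Transform $m_{l+1},\ldots,m_\rho$ invertibly so that the sum of their degrees in $W'/N$ is least, giving the zero class degree zero. Suppose that all these degrees are positive. If the leading terms in $\Gamma$ were dependent, Lemma~\ref{L:dep} would lower the sum. So they are independent, and $W/N$ is a nonzero free module. This is impossible, as $W$ is bound. Hence one of these generators lies in $V+N$, and we can subtract its component in $N$.

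We may thus assume that all $m_j$ lie in $V$. They generate $V$ over $U(K)$, and $W=R\otimes_{U(K)}V$ by faithful flatness.

Next we use a theorem of Bergman \cite[Theorem 2.3]{Be74}, in the following special case. If a free module of finite rank over the free product $U(K)$ of the free algebras $U(A_i)$ maps onto $\bigoplus_iU(K)\otimes_{U(A_i)}V_i$, then it has a basis each of whose elements maps into one of the $V_i$. So we may assume that each $m_j$ lies in some $V_i$. If two indices $i$ were needed, a nonzero direct summand of $W$ would be free by \eqref{eq:indep}. Hence all $m_j$ lie in a single $V_i$, and $W=R\otimes_{U(A_i)}V_i$.

Put $B=A_i$. It is closed in $A$, so it is a free factor. The relations among the $m_j$ have a basis defined over $U(B)$, so operations bring $u$ to a matrix over $U(B)$. Finally, let $c\colon B\to U(B)$ be compatible. Extend it by zero on a basis over $B$. By \eqref{eq:sym} the extension is compatible with $W$, so for $b\in B$ we have
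$$c(b)=\lambda(bv)=b\,\lambda(v-\gamma_i).$$
A left $U(B)$-linear projection $R\to U(B)$ now shows that $c$ is inner.
\end{proof}

\section{The cohomology of $E(A,u,f)$}\label{S:cohom}

Let $A=B*\fr Y$ be free of finite rank, $R=U(A)$ and $R_0=U(B)$. Let $u$ be a non-invertible $\rho\times s$ matrix over $R_0$ with independent rows and columns. It defines a left module $M_0$ and a right module $W_0$, both nonzero:
$$M_0=R_0^{1\times s}/R_0^{1\times\rho}u,\qquad W_0=R_0^\rho/uR_0^s .$$
For $f\in A^\rho$ we consider the two maps
\begin{align*}
\bar\theta&\colon H^1(B,R_0)\longrightarrow W_0\otimes_{R_0}(M_0\otimes R_0),\\
\psi&\colon R^Y\longrightarrow R^\rho/(uR^s+R_0^\rho),\qquad\psi(c)=\sum_y(\partial f/\partial y)\,c_y .
\end{align*}
The first is induced by $\theta$ and is a map of right $R_0$-modules. It is injective exactly when all compatible derivations $B\to R_0$ are inner.

\begin{prop}\label{P:cohom}
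Let $E=E(A,u,f)$ and $U=U(E)$, and suppose that $\bar\theta$ and $\psi$ are injective. Then $H^1(E,U)=0$. The space $H^2(E,U)$ is finite dimensional if and only if $\bar\theta$ and $\psi$ are bijective and $W_0$ is finite dimensional. In that case, as vector spaces,
\begin{equation}\label{eq:H2}
H^2(E,U)\cong W_0\cong R^\rho\Big/\Big(uR^s+\sum_y(\partial f/\partial y)R\Big).
\end{equation}
\end{prop}

\begin{proof}
We filter the complex \eqref{eq:complex} using Lemma~\ref{L:pbw}. Say that a derivation $d$ has degree at most $n$ if it maps $B$ into $F_{n-1}$, and maps $Y$ and the $z_j$ into $F_n$. Then $\Phi(d)\in F_n^\rho$, and the associated graded map is
$$\Phi_n\colon\Der(B,G_{n-1})\oplus G_n^Y\oplus G_n^s\to G_n^\rho,\qquad(c',c,\zeta)\mapsto\theta(c')-\sum_y(\partial f/\partial y)\,c_y+u\zeta .$$
Here $G_{-1}=0$. Put $X_0=R_0$, and $X_n=M_0\otimes G_{n-1}$ for $n\geq1$. Each $X_n$ is a nonzero free $R_0$-module, and $G_n=R\otimes_{R_0}X_n$ because $M=R\otimes_{R_0}M_0$.

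The map $\Phi_n$ restricts to $\Der(B,G_{n-1})\oplus X_n^s\to X_n^\rho$. For $n=0$ this restriction is injective with cokernel $W_0$. For $n\geq1$ its kernel consists of the leading terms of the inner derivations by elements of $F_{n-1}$. Its cokernel is then a direct sum of copies of $\coker\bar\theta$, indexed by an $R_0$-basis of $G_{n-1}$.

The map induced by $\Phi_n$ on the quotients is $G_n^Y\oplus(G_n/X_n)^s\to(G_n/X_n)^\rho$. It is injective, since $\psi$ is injective and $u$ is injective on free modules. Its cokernel is a direct sum of copies of $\coker\psi$, indexed by an $R_0$-basis of $X_n$.

So whenever $\Phi_n$ kills the leading term of $d$, we can lower the degree of $d$ by subtracting an inner derivation. It follows that $H^1(E,U)=0$ and that $\gr H^2(E,U)=\bigoplus_n\coker\Phi_n$. Both $\coker\bar\theta$ and $\coker\psi$ occur in $\coker\Phi_n$ for every $n\geq1$. Thus finite dimension forces both to vanish. When they vanish, only $\coker\Phi_0\cong W_0$ remains, and this is \eqref{eq:H2}.
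\end{proof}

\begin{exa}\label{e:surf}
In Example~\ref{e:aff} take $B=\fr{x_1}$. Then $M_0=W_0=k$, and $\bar\theta$ is a bijection between spaces of dimension one. The map $\psi$ is
$$c\longmapsto\sum_{i\geq2}(y_ic_{x_i}-x_ic_{y_i})\ \in\ R/(x_1R+k)\cong\bigoplus_{y\in Y}yR,$$
which is also bijective. Moreover $H^0(E,U)=0$ because $U$ is a domain. Hence $\surf_{g,\kappa}$ is a Poincar\'e duality algebra of dimension two.
\end{exa}

\begin{theo}\label{T:affine}
Let $E$ be an affine extension of a free Lie algebra of finite rank. If $H^2(E,U(E))$ is finite dimensional, then $E$ is free or is a surface Lie algebra.
\end{theo}

\begin{proof}
Write $E=E(A,u,f)$. We induct on the triple $(\rho,\operatorname{rank}A,s)$, ordered lexicographically. If $\rho=0$ or $u$ is invertible, then $E$ is free. By Lemma~\ref{L:strebel}, a proper subalgebra of $E$ has cohomological dimension at most one, so it is not a surface Lie algebra. Hence any proper subalgebra to which the induction hypothesis applies is free.

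Suppose that $u$ is reducible, with diagonal blocks $u'$ and $u''$. The first group of relations defines a subalgebra $A^+=E(A,u',f')$, and $E$ is an affine extension of $A^+$ with matrix $u''$. Both matrices have fewer than $\rho$ rows. Either $A^+=E$ or $A^+$ is free, and in both cases the induction hypothesis applies to $E$.

Suppose that the columns of $u$ are dependent. Then operations make one column zero, and $E=E'*\fr{z_s}$. The proper subalgebra $E'$ is free by induction, so $E$ is free.

We may now apply Theorem~\ref{T:module}. It puts us in the setting of this section, with $\bar\theta$ injective. If $\psi$ is not injective, Proposition~\ref{P:affine} lowers the rank of $A$ without changing $\rho$, and we conclude by induction. Otherwise Proposition~\ref{P:cohom} shows that $\bar\theta$ is bijective and that $d=\dim W_0$ is finite and positive.

We claim that $d=1$. Let $n\geq1$ be the rank of $B$. For a finitely presented $R_0$-module, let $\chi$ be the number of generators minus the number of independent relations. The resolution $0\to W_0\otimes I(B)\to W_0\otimes R_0\to W_0\to0$ gives $\rho-s=\chi(W_0)=d(1-n)$. The functor $V\mapsto W_0\otimes_{R_0}(V\otimes R_0)$ is exact and sends $R_0$ to a free right module of rank $d$. So the target of $\bar\theta$ has $\chi=d(s-\rho)=d^2(n-1)$, while its source $R_0^n/R_0$ has $\chi=n-1$. This proves the claim when $n\geq2$. When $n=1$, the matrix $u$ is square over a polynomial ring and $\dim M_0=d$. The source of $\bar\theta$ then has dimension $1$ and the target has dimension $d^2$.

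Since $W_0$ is finite dimensional, each of its generators has a nonzero annihilator. By \eqref{eq:indep} this forces $\rho=1$. The entries of $u$ are then a basis of the kernel of a character $\omega$ of $R_0$. After column operations they are $b_i-\omega(b_i)$, for a basis $b_1,\ldots,b_n$ of $B$. Thus $E$ is the quotient of the free Lie algebra $A*\fr z$ by the single relation
$$r=\sum_i\big([b_i,z_i]-\omega(b_i)z_i\big)-f .$$
Its Fox derivatives are
$$\frac{\partial r}{\partial z_i}=b_i-\omega(b_i),\qquad\frac{\partial r}{\partial y}=-\frac{\partial f}{\partial y},\qquad\frac{\partial r}{\partial b_i}=-z_i-\frac{\partial f}{\partial b_i}.$$
By \eqref{eq:H2}, the first two families generate a right ideal of codimension one in $R$, that is, the kernel of a character of $R$. Modulo this ideal, the third family consists of the $-z_i$ plus scalars. So all the Fox derivatives together generate the kernel of a character of $U(A*\fr z)$. By Proposition~\ref{P:word}, $E$ is a surface Lie algebra.
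\end{proof}

\section{Duality algebras of dimension two}\label{S:main}

It remains to write a small Lie algebra as an affine extension of a free one. For this we must show that its finitely generated proper subalgebras are free, and we start far down their lower central series.

\begin{lemm}\label{L:deep}
If $L$ is finitely generated and $\cd L\leq1$, then some term of the lower central series of $L$ is free.
\end{lemm}

\begin{proof}
Put $U=U(L)$ and $I=I(L)$, and let $a_1,\ldots,a_n$ generate $L$. Since $I$ is projective, there are linear maps $d_j\colon I\to U$ with $p=\sum_jd_j(p)a_j$ for all $p\in I$. We have $d_j(I^{m+1})\subset I^m$, so $J=\bigcap I^m$ satisfies $J=JI$. As a right ideal $J$ is projective. By Albrecht's theorem \cite{A61}, a projective module over a hereditary ring is a direct sum of finitely generated ones. Lemma~\ref{L:K0} therefore gives $J=0$.

Filter $U$ by the length $U_l$ in the generators. Choose $e$ with $d_j(U_l\cap I)\subset U_{l+e}$ for all $j$ and $l$, and then $m$ with $U_e\cap I^{m-1}=0$. Let $N\subset I^m$ be the $m$-th term of the lower central series. A PBW basis adapted to $N$ and to the filtration gives $U=\bigoplus_\mu U(N)\mu$, with additive degrees. The components of $d_j|_N$ are derivations $c_{j,\mu}\colon N\to U(N)$. Those with $\deg\mu>e$ strictly lower the degree, and we keep only these.

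The characters $\eps c_{j,\mu}$ separate the elements of $N/[N,N]$. Indeed, suppose that they all vanish on $a\in N$. Then $d_j(a)\in(NU+U_e)\cap I^{m-1}=NU$, so $a\in N\cap NI=[N,N]$.

Let $F$ be the free Lie algebra on symbols $x_{j,\mu}$. The derivation $D$ of $N*F$ defined by $D(a)=\sum c_{j,\mu}(a)\cdot x_{j,\mu}$ and $D(F)=0$ is locally nilpotent. Let $\Psi\colon N\to F$ be $\exp(D)$ followed by the projection that kills $N$. The linear part of $\Psi(a)$ is $\sum\eps c_{j,\mu}(a)\,x_{j,\mu}$, so $\Psi$ is injective on $N/[N,N]$. Since $F$ is free, $\Psi$ is then injective on all lower central quotients of $N$. As $J=0$, the map $\Psi$ is injective, and $N$ is free.
\end{proof}

\begin{theo}\label{T:main}
Over an algebraically closed field of characteristic zero, a small Lie algebra is free of finite rank or is a surface Lie algebra. In particular, the Poincar\'e duality Lie algebras of dimension two are exactly the algebras $\surf_{g,\kappa}$ with $g\geq1$ and $\kappa\in\{0,1\}$.
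\end{theo}

\begin{proof}
First let $L$ be finitely generated with $\cd L\leq1$. By Lemma~\ref{L:deep} there is a chain of ideals $N_0\subset N_1\subset\cdots\subset N_l=L$, with $N_0$ free and with quotients of dimension one. We show by induction on $i$ that every finitely generated subalgebra $K$ of $N_i$ is free. This holds for $i=0$. If $K$ lies in $N_i$ but not in $N_{i-1}$, then $K\cap N_{i-1}$ is an ideal of codimension one in $K$, and $I(K)$ is finitely generated and projective. By Lemma~\ref{L:split} and Theorem~\ref{T:affine}, $K$ is free. In particular $L$ is free.

Now let $L\neq0$ be any small Lie algebra, and put $U=U(L)$. By Lemma~\ref{L:K0} there is a resolution $0\to U^b\to U^a\to U\to k\to0$. By a theorem of Cohn \cite{Co61}, $U$ embeds in a skew field $\mathcal D$. Every element of $H^2(L,U)$ has a nonzero annihilator, so $H^2(L,\mathcal D)=H^2(L,U)\otimes_U\mathcal D=0$. Also $H^0(L,\mathcal D)=0$. Counting dimensions over $\mathcal D$ gives $a\geq b+1$. Hence $\dim H^1(L,k)\geq a-b\geq1$, and $L$ has an ideal $N$ of codimension one.

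By Lemma~\ref{L:strebel} we have $\cd N\leq1$, so the finitely generated subalgebras of $N$ are free by the first part. By Lemma~\ref{L:split}, $L$ is an affine extension of a free Lie algebra of finite rank. Theorem~\ref{T:affine} gives the first assertion. The second follows from Example~\ref{e:surf}, since $H^2(L,U)=0$ when $L$ is free.
\end{proof}

An algebra $U$ is \emph{twisted Calabi--Yau of dimension two} if it has a finite resolution by finitely generated projective bimodules, and $\Ext^i_{U^e}(U,U^e)$ is zero for $i\neq2$ and is the bimodule $U$ twisted by an automorphism for $i=2$. The usual translation for Hopf algebras \cite{BZ08} gives the following.

\begin{coro}
The algebra $U(L)$ is twisted Calabi--Yau of dimension two if and only if $L$ is a surface Lie algebra.
\end{coro}

\begin{proof}
Put $U=U(L)$. The algebra $U^e$ is free over $U$ through $a\mapsto a\otimes1-1\otimes a$, and $U^e\otimes_Uk=U$. So a finite resolution of $k$ by finitely generated projective modules induces one of the bimodule $U$. Conversely, applying $-\otimes_Uk$ to a bimodule resolution gives a resolution of $k$. When these resolutions exist,
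$$\Ext^i_{U^e}(U,U^e)=H^i(L,U)\otimes_UU^e.$$
As a one-sided module this is free of rank $\dim H^i(L,U)$. When the rank is one, it is $U$ twisted by an automorphism $a\mapsto a+\omega(a)$, with $\omega$ a character of $L$. So $U$ is twisted Calabi--Yau of dimension two exactly when $L$ is a Poincar\'e duality algebra of dimension two.
\end{proof}

\begin{rems}
Over an arbitrary field of characteristic zero, Theorem~\ref{T:main} describes a small Lie algebra after extension to the algebraic closure. We do not classify the forms over the smaller field. The assumption on the characteristic is needed for the first assertion of the theorem. In characteristic $p>2$, Mikhalev, Umirbaev and Zolotykh \cite{MUZ94} found a finitely generated Lie algebra of cohomological dimension one that is not free.
\end{rems}

\end{document}
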